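\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Khr}{Khr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\Mhat}{\widehat{M}}
\newcommand{\Mtilde}{\widetilde{M}}
\newcommand{\Ctilde}{\widetilde{C}}

\begin{document}

\title[Tangle invariants in the Fukaya category of $R^*(T^2,2)$]
{Khovanov homology and unconditional tangle invariants in the Fukaya
category of $R^*(T^2,2)$}
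\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boozer associated twisted complexes to a 1-tangle in a solid torus,
assuming a conjectural description of the Fukaya category of the
traceless $SU(2)$ character variety of the twice-punctured torus.
We construct such complexes, and prove their isotopy invariance,
without this assumption.
They are built from the same Lagrangians and have edge maps of the
predicted form, together with correction terms along diagonals of the
cube of resolutions.
One version is graded by the Maslov index.
An ungraded version recovers the reduced Khovanov homology of links in
$S^3$.
We also disprove Boozer's conjecture that his cochain complex for
links in $S^2\times S^1$ yields a link invariant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Khovanov homology \cite{Khovanov} is defined using planar diagrams,
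and it is not known how to extend it to links in a general 3-manifold.
Hedden, Herald, Hogancamp, and Kirk \cite{HHHK} showed that its
reduced version $\Khr$ can be extracted from the Fukaya category of
the traceless $SU(2)$ character variety of the four-punctured sphere.
With lens spaces in mind, Boozer \cite{B1} proposed a genus one
version of their construction.
Its setting is the symplectic 4-manifold $M=R^*(T^2,2)$ of irreducible
traceless characters of the twice-punctured torus.
All coefficients are in the field $\F$ with two elements.

Let $T$ be an oriented 1-tangle diagram in the annulus, with one
endpoint on each boundary circle.
A resolution $T_i$ of $T$ consists of an arc of winding number $n_i$
and some number $k_i$ of circles.
Boozer assigns an immersed Lagrangian sphere $L_n$ in $M$ to the arc
of winding number $n$.
Let $\calL$ be the full subcategory of the Fukaya category on these
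spheres.
He considers the object and the endomorphism
\begin{align}
  \label{eqn:edges}
  X&=\bigoplus_i L_{n_i}\otimes\sfA^{\otimes k_i}, &
  &1\otimes d+p\otimes P+q\otimes Q+c\otimes C.
\end{align}
Here $\sfA$ is Khovanov's Frobenius algebra, and $d,P,Q,C$ are
explicit linear maps along the edges of the cube of resolutions.
The morphisms $p:L_n\to L_{n+2}$, $q:L_n\to L_{n-2}$, and
$c:L_n\to L_n$ are conjectured \cite[Conjecture 4.1]{B1} to satisfy
\begin{align}
  \label{eqn:relations}
  pq&=qp=c, & c^2&=cp=pc=cq=qc=0,
\end{align}
with all higher $A_\infty$ operations on them equal to zero.
Closing $T$ by an overpass or an underpass gives links $L_{T^+}$ and
$L_{T^-}$ in $S^3$.
The closing arcs correspond to Lagrangian disks $W_+$ and $W_-$, and
\cite[Conjecture 6.1]{B1} predicts the operations involving these
disks.

\begin{theorem}[Boozer {\cite[Theorems 1.3 and 1.5]{B1}}]
\label{thm:boozer}
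Assume Conjecture 4.1 of \cite{B1}.
Then \eqref{eqn:edges} defines, for each of two choices of $(p,q)$, a
twisted complex over $\calL$ whose homotopy type depends only on the
isotopy class of the tangle rel boundary.
If Conjecture 6.1 of \cite{B1} also holds, then pairing these
complexes with $W_\pm$ gives $\Khr(L_{T^\pm})$, with its bigrading.
\end{theorem}

We know of no later work that verifies these hypotheses.
The closest unconditional result is Boozer's combinatorial theorem
\cite{B2} that the cochain complexes predicted for links in $S^3$ do
compute $\Khr$.
The recent work of Daemi and Scaduto \cite{DS} on Lagrangians in
traceless character varieties concerns an odd number of punctures and
uses instanton homology.

Our main result removes the hypothesis from the first part of Theorem
\ref{thm:boozer}.
As in \cite{B1}, the holonomy perturbation that defines $L_n$ is taken
to be small.

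\begin{theorem}
\label{thm:main}
For each sign $\pm$ there are nonzero Floer cohomology classes $p,q,c$
satisfying \eqref{eqn:relations}.
Their Maslov degrees are $0,1,1$ for the sign $+$ and $1,0,1$ for the
sign $-$.
For every diagram $T$ and each $t\in\F$ there is a twisted complex
$(X,\delta_\pm^t)$ over $\calL$ with the following properties.
\begin{enumerate}
\item The components of $\delta_\pm^t$ along the edges of the cube are
cocycles representing \eqref{eqn:edges}.
All other components raise the resolution degree by at least two.
\item The homotopy type of $(X,\delta_\pm^t)$ depends only on the
isotopy class of the tangle rel boundary.
\item For $t=0$, the complex and the homotopy equivalences are
$\Z$-graded by the Maslov index.
\end{enumerate}
\end{theorem}

The hypotheses of the second part of Theorem \ref{thm:boozer} cannot
be verified, because together they violate an $A_\infty$ relation
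(Lemma \ref{lem:inconsistent}).
We recover Khovanov homology by building the long differentials of
\cite{B2} into the twisted complex, which is the purpose of the
parameter $t$.

\begin{theorem}
\label{thm:khr}
There are isomorphisms of vector spaces
\begin{align*}
  H^*(\hom(W_\pm,(X,\delta_\pm^1)))\cong\Khr(L_{T^\pm}).
\end{align*}
\end{theorem}

The complexes with $t=1$ are ungraded, so Theorem \ref{thm:khr} does
not recover the bigrading.
We also do not prove the vanishing of higher operations in
\cite[Conjecture 4.1]{B1}; the diagonal terms make it unnecessary.
Our signs $\pm$ are chosen to match $W_\pm$, and the resulting
parities of $p$ and $q$ are opposite to those in \cite{B1}.
We fix the sign of the symplectic form in Section \ref{ssec:twists}.
Reversing it only interchanges $W_+$ and $W_-$ in Theorem
\ref{thm:khr}.

A diagram $T$ can also be closed to a link in $S^2\times S^1$.
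For diagrams of loop number $0$ or $2$, Boozer writes down an explicit
cochain complex $(C_0,\partial_0)$.
He conjectures that its cohomology, with gradings reduced modulo 2, is
a link invariant \cite[Conjecture 1.6]{B1}, and he proves invariance
under adding a full twist.
The conjecture is false:

\begin{theorem}
\label{thm:s2s1}
There are diagrams $T(k)$, $k\geq0$, of loop number $2$ that all
describe the same knot in $S^2\times S^1$, and for which
$\dim H^*(C_0,\partial_0)$ equals $2$ when $k=0$ and is at least
$7^{k/2}$ in general.
\end{theorem}

The idea behind Theorem \ref{thm:main} is to factor $p,q,c$ through a
family of embedded Lagrangian spheres $S_k$.
These spheres behave like the line bundles $\calO(k)$ on a projective
line, as one expects from the dictionary of Seidel and Thomas
\cite{ST}.
Two morphisms between two spheres suffice to define a functor from the
derived category of the line, so no higher operations have to be
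computed.
Exact triangles and symmetries then show that a composite
$S_{n-1}\to L_n\to S_{n+1}$ is the square of a linear form.
This reduces the Maurer--Cartan equation to an identity between
$2\times2$ matrices.

Section \ref{sec:prelim} collects the algebra we need, and Section
\ref{sec:fukaya} contains the Floer theory.
We construct the twisted complexes in Section \ref{sec:complexes} and
prove their invariance in Section \ref{sec:invariance}.
Theorems \ref{thm:khr} and \ref{thm:s2s1} are proved in Sections
\ref{sec:s3} and \ref{sec:s2s1}.

\section{Preliminary material}
\label{sec:prelim}

\subsection{$A_\infty$ categories}
\label{ssec:ainfty}

We follow \cite[Chapter I]{Seidel} and write $[f,g]=fg+gf$.
An $A_\infty$ category $\calF$ has a cohomologically full and faithful
Yoneda embedding in the dg category $\Mod\calF$ of modules.
Suppose that $\bL_n$ are modules quasi-isomorphic to objects $L_n$ of
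$\calF$.
Then there is an $A_\infty$ quasi-isomorphism $G$ from the full
subcategory on the $\bL_n$ to the full subcategory on the $L_n$.
It sends a twisted complex with differential $\delta$ to one with
differential $\sum_kG^k(\delta,\dots,\delta)$.
This preserves homotopy types and the associated modules up to
quasi-isomorphism.
For a complex filtered by resolution degree, it also preserves the
cohomology classes of the edge maps.
We may therefore construct our complexes in $\Mod\calF$, where the
Maurer--Cartan equation is $\partial\delta+\delta^2=0$.

\begin{lemma}
\label{lem:strict}
Let $\iota:N\to L$, $\pi:L\to N'$, and $\sigma:N\to N'$ be closed
module morphisms of degree $0$, with $\pi\iota$ cohomologous to
$\sigma$.
After adding a contractible summand to $L$, we can arrange that
$\pi\iota=\sigma$ without changing the classes of $\iota$ and $\pi$.
\end{lemma}

\begin{proof}
A null-homotopy of $\pi\iota+\sigma$ factors it strictly through the
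cone of the identity of $N$.
Add this cone to $L$, and add the two factors to $\iota$ and $\pi$.
\end{proof}

\subsection{The projective line}
\label{ssec:line}

Let $y,z$ be homogeneous coordinates on $\mathbb{P}^1_{\F}$, and put
$u=z$ and $v=y+z$.
Let $\calP$ be the \v{C}ech dg category of the line bundles
$\calO(k)$.
A morphism $\calO(k)\to\calO(l)$ is a matrix
\begin{align*}
  &\begin{pmatrix}f_0&f_{01}\\0&f_1\end{pmatrix}, &
  f_0&\in\F[y,z^{\pm1}], &
  f_1&\in\F[y^{\pm1},z], &
  f_{01}&\in\F[y^{\pm1},z^{\pm1}],
\end{align*}
whose entries are homogeneous of degree $l-k$.
The diagonal has cohomological degree $0$ and the corner has
cohomological degree $1$.
The differential is $[\theta,-]$, where
$\theta=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.
We identify polynomials with scalar matrices.
The class $\xi=\theta/yz$ generates $H^1(\calO(-2))$, and there are
exact triangles
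\begin{align}
  \label{eqn:koszul}
  \calO(k-1)\xrightarrow{(v,u)}\calO(k)^{\oplus2}
  \xrightarrow{(u,v)}\calO(k+1)\xrightarrow{\ \xi\ }\calO(k-1)[1].
\end{align}
The objects $\calO(0)$ and $\calO(1)$ generate $\calP$, and their full
subcategory is quasi-isomorphic to the free linear category on the two
arrows $u,v$ \cite{Beilinson}.
By derived tensor product, any two closed degree $0$ morphisms between
a pair of modules therefore extend, up to quasi-isomorphism, to a dg
functor $\calP\to\Mod\calF$.

\section{The Fukaya category of $R^*(T^2,2)$}
\label{sec:fukaya}

\subsection{The character variety and its double cover}

We view $SU(2)$ as the unit quaternions and set
\begin{align*}
  R(T^2,2)&=\{(A,B,a,b)\mid ABA^{-1}B^{-1}ab=1,\ \tr a=\tr b=0\}
  /\text{conjugation},\\
  \Mhat&=\{(\gamma_1,\dots,\gamma_5)\mid\gamma_1\cdots\gamma_5=1,\
  \tr\gamma_i=0\}/\text{conjugation}.
\end{align*}
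Let $E\subset R(T^2,2)$ be the reducible locus, and let $\omega$ be
the Goldman form on its complement $M$.
Pulling back along the double cover of the sphere branched at the
first four punctures, and twisting by signs, gives a map
\begin{align*}
  \varpi:\Mhat&\to R(T^2,2), &
  \varpi(\gamma)&=(\gamma_1\gamma_2,\ \gamma_3\gamma_2,\
  \gamma_4\gamma_5\gamma_4^{-1},\ \gamma_5).
\end{align*}
It is invariant under the involution $\kappa$ that negates
$\gamma_1,\dots,\gamma_4$.
Over $M$, it pulls $\omega$ back to twice the Goldman form of $\Mhat$.

We give both spaces the complex structures of moduli spaces of
parabolic bundles \cite{MS}, and use two known facts.
First, $\Mhat$ is a del Pezzo surface on which the Goldman form is
K\"ahler and monotone; see \cite{Lectures,DS}.
Second, $R(T^2,2)\cong\mathbb{CP}^1\times\mathbb{CP}^1$, the locus $E$
is a smooth curve of bidegree $(2,2)$, and $\varpi$ is the double
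cover branched along $E$ \cite{Vargas}.
It follows that $c_1(M)=0$, that $H_1(M;\Z)=\Z/2$, and that
$\widehat E=\varpi^{-1}(E)$ is anticanonical.
In particular, every symplectomorphism of $M$ is exact, can be graded,
and lifts to the double cover $\Mtilde=\Mhat-\widehat E$.

\subsection{The mapping class group}

Let $\nu_A$ and $\nu_B$ be the symplectic involutions that negate $A$
and $B$, respectively.
They commute with the symplectomorphisms
\begin{align*}
  h(A,B,a,b)&=(A,\ B,\ -b,\ -b^{-1}ab),\\
  \alpha(A,B,a,b)&=(A,\ b^{-1}B,\ b^{-1}ab,\ AbA^{-1}),\\
  \Theta(A,B,a,b)&=(bA,\ B,\ BbB^{-1},\ a).
\end{align*}
The map $h$ is a half twist of the two punctures followed by a sign
change.
The map $\alpha$ is the product of opposite Dehn twists about the
parallel curves $A$ and $bA$, and $\Theta$ is a mapping class that
exchanges these curves.
On conjugacy classes,
\begin{align}
  \label{eqn:mcg}
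  \Theta^2&=1, & \Theta\alpha\Theta&=\alpha^{-1}, &
  (\alpha h^{-1})^2&=\nu_B.
\end{align}
Indeed, $\Theta^2$ is conjugation by $B$.
The map $\Theta\alpha$ is represented by
$(bA,Bb^{-1},BAbA^{-1}B^{-1},a)$, and its square is conjugation by
$BA$.
The map $\alpha h^{-1}$ is $(A,aB,-b,-AaA^{-1})$, and its square is
$\nu_B$ followed by conjugation by $A$.

\subsection{Lagrangians}

The spheres in \cite{B1} are $L_n=\alpha_1^nL_0$.
Here $\alpha_1$ is the product of opposite Dehn twists about two
parallel curves, and the disks $W_\pm$ are the loci where one of these
curves has trivial holonomy.
Changing the meridians $a,b$ by half twists if necessary, we take the
curves to be $A$ and $bA$.
Then $\alpha_1=\alpha^{\pm1}$, and the three disks we need are
\begin{align*}
  W_0&=\{B=1\}, & W_+&=\{A=1\}, & W_-&=\{bA=1\}.
\end{align*}
The maps $\alpha$ and $\nu_B$ preserve $W_+$ and $W_-$.

The sphere $L_0$ depends on a small parameter $\varepsilon>0$.
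We use the following properties, none of which is affected by the
change of meridians.
\begin{itemize}
\item[(L1)] The only double point of $L_0$ is $p_D=[\qk,1,\qi,-\qi]$,
the image of the two poles.
A path between the poles maps to
$[e^{(\phi+\pi/2)\qk},e^{\varepsilon\sin\phi\,\qk},\qi,-\qi]$ for
$0\le\phi\le\pi$ \cite[Theorem 3.11]{B1}.
\item[(L2)] As $\varepsilon\to0$, the immersion converges to a map
that folds $S^2$ onto the closure of $W_0$.
On each open hemisphere the convergence is smooth and the limit is a
diffeomorphism onto $W_0$ \cite[Theorems 3.11 and 3.12]{B1}.
\item[(L3)] The two tangent planes at $p_D$ are the graphs over
$T_{p_D}W_0$ of quadratic forms $\pm\varepsilon Q_0+O(\varepsilon^2)$,
where $Q_0$ is definite \cite[Theorem 3.3 and Lemma 3.15]{B1}.
\item[(L4)] The sphere $L_0$ meets each of $W_\pm$ transversely in one
point \cite[Theorems 3.24 and 3.25]{B1}.
\item[(L5)] We have $\nu_AL_0=L_0$.
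To see this, conjugate the formulas of \cite[Theorem 3.11]{B1} by
$\qk$.
This negates $A$ and rotates the sphere by $\pi$ about its axis.
\end{itemize}

If $a=b$, then $A$ and $B$ anticommute, so they are conjugate to $\qi$
and $\qj$.
Hence
\begin{align*}
  S_0=\{a=b\}=\{[\qi,\qj,b,b]\mid\tr b=0\}
\end{align*}
is an embedded sphere in $M$.
It is Lagrangian, as the proof of Lemma \ref{lem:half} shows.
We define
\begin{align*}
  S_k&=\alpha_1^kS_0, & S_k'&=\alpha_1^k\Theta S_0=\Theta S_{-k}.
\end{align*}
All of these spheres are preserved by $\nu_A$ and $\nu_B$.

\begin{lemma}
\label{lem:intersections}
For small $\varepsilon$ and all $k,n$, the following hold.
\begin{enumerate}
\item The sphere $L_n$ lifts to an embedded sphere in $\Mtilde$.
\item The sphere $S_k$ misses $W_+$ and meets $W_-$ transversely in
one point.
\item The spheres $S_k$ and $S_{k+1}$ meet transversely in two points,
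which are exchanged by $\nu_A$.
In $\Mtilde$, each lift of $S_k$ meets each lift of $S_{k+1}$ once.
\item The spheres $S_k$ and $S_k'$ meet transversely in two points,
which are exchanged by $\nu_B$.
\item The sphere $L_n$ misses $S_n$, and meets $S_{n\pm1}$ only at its
double point.
There the three tangent planes are pairwise transverse and have
Kashiwara index $2$ or $-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By applying powers of $\alpha$, we may check each statement for a
single index.

(1) The point $[e^{\phi_1\qk},e^{\phi_2\qk},\qi,-\qi]$ has a lift
\begin{align*}
  (\gamma_1,\gamma_2,\gamma_3,\gamma_4)=
  (-e^{\phi_1\qk}\qi,\ \qi,\ -e^{\phi_2\qk}\qi,\ \qk)
\end{align*}
that is continuous in $(\phi_1,\phi_2)$.
At the two ends of the path in (L1), the element
$\gamma_1\gamma_2\gamma_4$ equals $-1$ and $1$.
So a lift of $L_0$ separates the poles.

(2) On $S_0$ we have $A=\qi$.
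The map $b\mapsto b\qi$ is an immersion and takes the value $1$ once.
Since $1$ is central, this implies transversality.

(3) We have $\alpha S_0=\{aA^{-1}bA=-1\}$.
On $S_0$, the map $b\mapsto b\qi^{-1}b\qi$ takes the value $-1$
exactly at $b=\pm\qi$, and is an immersion there.
These are the points $b=\pm A$.
The lifts of $S_0$ are $\{\gamma_4=\pm\gamma_5\}$, and the lifts of
$\alpha S_0$ are $\{\gamma_4^{-1}\gamma_3\gamma_4=\pm\gamma_5\}$.
Each of the four pairs of signs has a solution.

(4) Since $S_0'=\{aBbB^{-1}=-1\}$, the argument for (3) gives the
points $b=\pm B$.

(5) The closures of $\alpha^{-1}W_0$ and $\alpha W_0$ are
$\{b^{-1}B=1\}$ and $\{A^{-1}bAB=1\}$.
As in (2), each meets $S_0$ transversely in one point.
Hence $S_{\pm1}$ meets the closure of $W_0$ transversely in one point,
and substitution shows that this point is $p_D$.
The sphere $S_0$ misses the closure of $W_0$.
The claim now follows from (L2) and (L3), since both sheets of $L_0$
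pass through $p_D$.
\end{proof}

The map $\Theta$ preserves $W_0$, fixes $p_D$, and exchanges $W_+$ and
$W_-$.
Thus $\Theta L_0$ also has an embedded lift and satisfies (L2)--(L5).
So our arguments for the spheres $S_k$ apply equally to the spheres
$S_k'$, after we negate the indices and exchange $W_+$ and $W_-$.
We refer to this as \emph{symmetry}.

\subsection{The Fukaya category $\calF$}

\begin{lemma}
The form $\omega$ has a primitive $\lambda$ that vanishes on $W_\pm$
and for which $M$ is exhausted by Liouville domains.
\end{lemma}

\begin{proof}
Let $\zeta$ be an anticanonical section that cuts out $\widehat E$.
Choose a Hermitian metric whose curvature is proportional to the
K\"ahler form.
A constant multiple $\lambda$ of $d^c\log|\zeta|$ is a
$\kappa$-invariant primitive on $\Mtilde$.
Near $\widehat E$, its Liouville field points toward $\widehat E$ and
has length of order $|\zeta|^{-1}$.
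Transversality to the small level sets of $|\zeta|$ therefore persists
if we add to $\lambda$ the differential of a smooth function on
$\Mhat$.

The closures of $\varpi^{-1}(W_\pm)$ are the disjoint
$\kappa$-invariant spheres $\{\gamma_1=-\gamma_2\}$ and
$\{\gamma_3=-\gamma_4\}$.
Each meets the fixed locus $\widehat E$ cleanly in a circle.
Near this circle, $\zeta$ restricts locally to a real coordinate times
a nowhere zero function.
Since $\lambda$ is locally a multiple of $d\arg\zeta$ plus a smooth
form, it restricts to a smooth closed form on each sphere.
Subtract the differential of a $\kappa$-invariant function on $\Mhat$
that extends primitives of these two forms.
\end{proof}

We define $\calF$ by the construction of \cite[Chapter II]{Seidel},
carried out in the Liouville completion of $M$.
Its \emph{closed objects} are graded immersed Lagrangian spheres in
$M$, each with a chosen embedded lift to $\Mtilde$.
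We also include $W_\pm$, with chosen lifts, but only as sources of
morphisms.
Every polygon lifts to a polygon with boundary on embedded exact
Lagrangians, so there is no bubbling.
This use of a covering space follows \cite{Genus2,Sheridan}.
The category $\calL$ is the full subcategory of $\calF$ on the $L_n$.

A generator of a Floer complex is \emph{even} if it lifts to a
generator for the two chosen lifts, and is \emph{odd} otherwise.
We call this its \emph{covering parity}.
It is additive under all operations, and it is unrelated to the Maslov
degree.

By the integrated maximum principle \cite[Lemma 7.2]{AS}, Floer
cohomology and its products can be computed in any Liouville domain
that contains the closed Lagrangians involved.
Hence symplectomorphisms of $M$ preserve the Floer cohomology of closed
objects and its products.
Those that preserve $W_\pm$ also preserve the functors
\begin{align*}
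  w_\pm(N)=HF^*(W_\pm,N),
\end{align*}
up to a shift in degree that is independent of $N$.

\subsection{Dehn twists}
\label{ssec:twists}

For an embedded Lagrangian sphere $S\subset M$ and a closed object
$N$, evaluation and coevaluation give exact triangles
\begin{align}
  \label{eqn:triangles}
  &HF^*(S,N)\otimes S\to N\to\tau_SN, &
  &\tau_S^{-1}N\to N\to HF^*(N,S)^\vee\otimes S.
\end{align}
This is \cite[Corollary 17.17]{Seidel}, applied in $\Mtilde$ to the
two disjoint lifts of $S$.
In particular, $\tau_SS\cong S[-1]$.

For character varieties without reducibles, the next lemma is due to
Seidel \cite{Lectures} and to Wehrheim and Woodward
\cite[Theorem 3.11]{WW}.
We check that the usual argument applies to $M$.

\begin{lemma}
\label{lem:half}
The map $h$ is Hamiltonian isotopic to $\tau_{S_0}$ or to
$\tau_{S_0}^{-1}$.
\end{lemma}

\begin{proof}
Write $ab=e^{\psi\mathbf n}$, where $\psi\in[0,\pi]$ and $\mathbf n$
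is a unit imaginary quaternion, so $S_0=\{\psi=\pi\}$.
The space $M$ is a reduction of the fusion of the quasi-Hamiltonian
spaces of pairs $(A,B)$ and of pairs $(a,b)$ \cite{AMM}.
Near the central value $-1$ of their moment maps, taking logarithms
turns both into Hamiltonian $SO(3)$-spaces, and the reduction into the
ordinary reduction of their product.
The two zero levels are single orbits $SO(3)$ and $S^2$.
They have half the ambient dimension, so they are Lagrangian.
By the equivariant Weinstein theorem, their neighborhoods are standard
neighborhoods in $T^*SO(3)$ and $T^*S^2$.
Reduction therefore identifies a neighborhood of $S_0$ with a
neighborhood of the zero section in $T^*S^2$, and identifies
$\pi-\psi$ with a constant multiple of the length of a covector.

For $0<\psi<\pi$, the Hamiltonian flow of $\psi$ rotates $a$ and $b$
about $\mathbf n$ at constant speed \cite{Goldman}.
Near $S_0$ this circle action is thus the normalized geodesic flow.
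Since $a\perp\mathbf n$ and $-b=ae^{\psi\mathbf n}$, the map $h$ is
the rotation through the angle $-\psi$.
The function $\psi^2$ is smooth near $\psi=0$.
We can therefore compose $h$ with the flow of a smooth function of
$\psi$, constant near $\pi$, so that the angle becomes zero outside a
small neighborhood of $S_0$.
The result is a model Dehn twist or its inverse.
The flow preserves the reducible locus, so it is complete on $M$.
\end{proof}

Write $\tau_k=\tau_{S_k}$.
By \eqref{eqn:mcg}, we have $(\alpha h\alpha^{-1})h=\nu_B\alpha^2$.
In the two cases of Lemma \ref{lem:half}, this gives
$\tau_{\alpha S_0}\tau_{S_0}\simeq\nu_B\alpha^2$ and
$\tau_{\alpha^{-1}S_0}\tau_{S_0}\simeq\nu_B\alpha^{-2}$, respectively.
Negating $\omega$ inverts Dehn twists, so it exchanges the two cases.
We fix the sign of $\omega$ so that, for all $k$,
\begin{align}
  \label{eqn:rho}
  \tau_{k-1}\tau_k\simeq\rho:=\nu_B\alpha_1^{-2}.
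\end{align}
For the other sign, everything below applies with $\alpha_1$ replaced
by $\alpha_1^{-1}$.

\subsection{Product operations for the spheres $S_k$}

\begin{theorem}
\label{thm:line}
There are gradings of the $S_k$ and of $W_-$, and a dg functor
$\Phi:\calP\to\Mod\calF$ with $\Phi\calO(k)\cong S_k$, such that:
\begin{enumerate}
\item the classes $u,v\in HF^0(S_k,S_{k+1})$ are the two intersection
points;
\item the classes $u^2,uv,v^2$ form a basis of
$HF^0(S_{k-1},S_{k+1})$;
\item each $w_-(S_k)$ is one-dimensional and lies in degree $0$, and
on these spaces $u$ acts by isomorphisms and $v$ acts by zero.
\end{enumerate}
\end{theorem}

\begin{proof}
The two points of $S_k\cap S_{k+1}$ have opposite covering parities,
so they form a basis of $HF^*(S_k,S_{k+1})$.
The involution $\nu_A$ exchanges them and shifts degrees by a
constant, so they have the same degree.
Grade $S_0$ and $S_1$ so that this degree is $0$ for $k=0$, and define
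$\Phi$ from these two points as in Section \ref{ssec:line}.

Suppose that $\Phi\calO(k)\cong S_k$ and
$\Phi\calO(k+1)\cong S_{k+1}$, and that $u,v$ form a basis of
$HF^*(S_k,S_{k+1})$.
Comparing \eqref{eqn:koszul} with \eqref{eqn:triangles} gives
\begin{align}
  \label{eqn:mutation}
  \Phi\calO(k-1)&\cong\tau_kS_{k+1}[-1], &
  \Phi\calO(k+2)&\cong\tau_{k+1}^{-1}S_k[1].
\end{align}
By \eqref{eqn:rho}, these are $S_{k-1}$ and $S_{k+2}$ with suitable
gradings.
Poincar\'e duality gives $HF^0(S_{k+1},S_k)=0$.
Apply $HF(-,S_k)$ and $HF(S_{k+1},-)$ to the triangles
\eqref{eqn:koszul} centered at $k$ and $k+1$, respectively.
We find that $u,v$ are linearly independent in $HF^0(S_{k-1},S_k)$ and
in $HF^0(S_{k+1},S_{k+2})$.
So the supposition holds for all $k$, by induction.

Next apply $HF(S_{k-1},-)$ to \eqref{eqn:koszul}.
Since $HF^1(S_{k-1},S_{k-1})=0$, the product
\begin{align*}
  HF^0(S_k,S_{k+1})\otimes HF^0(S_{k-1},S_k)\to HF^0(S_{k-1},S_{k+1})
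\end{align*}
is onto, with kernel spanned by $u\otimes v+v\otimes u$.
This proves (2).
The kernel is homogeneous for the covering parity.
So if $u,v$ are homogeneous of opposite parities in one factor, the
same is true in the other.
This proves (1) by induction.

Finally, apply $w_-$ to \eqref{eqn:koszul}.
The dimensions are $1,2,1$, so we obtain a short exact sequence.
Hence all the $w_-(S_k)$ lie in one degree, which we take to be $0$.
At each step at least one of $u,v$ acts nontrivially, and by covering
parity exactly one does.
Since $uv=vu$, it is the same one at every step.
We label the points of $S_0\cap S_1$ so that it is $u$.
\end{proof}

By symmetry, there is a dg functor $\Phi'$ with
$\Phi'\calO(k)\cong S'_{-k}$ that has the same properties with respect
to $w_+$.

\subsection{Product operations involving $L_n$}

\begin{theorem}
\label{thm:factor}
For suitable gradings, there are Floer cohomology classes of degree
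$0$
\begin{align*}
  &S_{n-1}\xrightarrow{\iota_n}L_n\xrightarrow{\pi_n}S_{n+1}, &
  &S'_{n+1}\xrightarrow{\iota'_n}L_n\xrightarrow{\pi'_n}S'_{n-1}
\end{align*}
such that:
\begin{enumerate}
\item $\iota_n,\pi_n$ induce isomorphisms on $w_-$, and
$\iota'_n,\pi'_n$ induce isomorphisms on $w_+$;
\item $\pi_n\iota_n=\Phi(y^2)$ and $\pi'_n\iota'_n=\Phi'(y^2)$;
\item $\pi'_n\iota_n=0$ and $\pi_n\iota'_n=0$;
\item $\iota_n\Phi(\xi)\pi_n\neq0$ and
$\iota'_n\Phi'(\xi)\pi'_n\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Grade $L_n$ so that the one-dimensional space $w_-(L_n)$ lies in
degree $0$.
By Lemma \ref{lem:intersections}, the Floer complex of $S_{n\pm1}$ and
$L_n$ has two generators, and they have opposite covering parities.
So its cohomology is two-dimensional.

Since $\rho$ preserves $W_-$, the graded symplectomorphism
$\tau_{k-1}\tau_k$ preserves $w_-$ up to a shift.
This shift is zero, because $\tau_{k-1}\tau_kS_k\cong S_{k-2}$ by
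\eqref{eqn:mutation}.
Also $\tau_nL_n\cong L_n$, since $L_n$ misses $S_n$.
It follows that $w_-(\tau_{n-1}L_n)$ and $w_-(\tau_{n+1}^{-1}L_n)$ are
one-dimensional and lie in degree $0$.
Now consider the exact triangle
\begin{align*}
  HF^*(S_{n-1},L_n)\otimes w_-(S_{n-1})\to w_-(L_n)\to
  w_-(\tau_{n-1}L_n).
\end{align*}
The dimensions are $2,1,1$, so the first map is onto and its kernel
lies in degree $1$.
Thus $HF^*(S_{n-1},L_n)$ has a generator $\iota_n$ of degree $0$,
which acts on $w_-$ by an isomorphism, and a generator $\bar\iota_n$
of degree $1$, which acts by zero.
In the same way, the second triangle in \eqref{eqn:triangles} shows
that $HF^*(L_n,S_{n+1})$ lies in degrees $0$ and $1$, and that its
generator $\pi_n$ of degree $0$ acts by an isomorphism.

To apply symmetry with the same gradings of the $L_n$, we need the
degree of $w_+(L_n)$ to be independent of $n$.
A symplectomorphism that preserves $W_+$ and $W_-$ changes
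$\deg w_+-\deg w_-$ by an integer, which is additive under
composition.
This integer is zero for the involution $\nu_B$.
It is zero for $\rho$, because $w_+(S_k)=0$ implies that $\tau_k$
preserves $w_+$ without a shift.
Hence it is zero for $\alpha_1$, as required.
In (2)--(4) it now suffices to prove the first statement.

(2) The class $\pi_n\iota_n$ acts nontrivially on $w_-$, so its
coefficient of $u^2$ is $1$.
The classes $\iota_n$ and $\pi_n$ are the only nonzero classes in
their degrees.
They are therefore homogeneous for the covering parity and fixed by
$\nu_A$, and so is their product.
Homogeneity excludes the term $uv$.
Since $\nu_A$ exchanges $u$ and $v$, we conclude that
\begin{align*}
  \pi_n\iota_n=u^2+v^2=y^2.
\end{align*}

(3) Put $S=S_{n-1}$ and $S'=S'_{n-1}$.
The two points of $S\cap S'$ are exchanged by $\nu_B$, so $HF^*(S,S')$
is two-dimensional and lies in a single degree $f$.
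We have an exact triangle
\begin{align*}
  HF^*(\tau_{n-1}L_n,S')\to HF^*(L_n,S')\to
  HF^*(S,L_n)^\vee\otimes HF^*(S,S').
\end{align*}
Since $\tau_{n-1}L_n\simeq\nu_BL_{n-2}$, the dimensions are $2,2,4$.
So the second map is injective.
Its source lies in degrees $0,1$ and its target lies in degrees
$f-1,f$.
Hence $f=1$, and $\pi_n'\iota_n\in HF^0(S,S')=0$.

(4) Since $HF^*(L_n,S_n)=0$, triangle \eqref{eqn:koszul} shows that
$\Phi(\xi)\pi_n\neq0$.
It is therefore the generator of $HF^1(L_n,S)$, which is Poincar\'e
dual to $\bar\iota_n$.

Let $\widetilde S$ be a lift of $S$, and let $o\in\widetilde S$ lie
over the double point of $L_n$.
Both lifts of $L_n$ pass through $o$.
Label them $K$ and $\bar K$, so that $o$ represents $\iota_n$ in
$CF^*(\widetilde S,K)$ and $\bar\iota_n$ in
$CF^*(\widetilde S,\bar K)$.
The complex $CF^*(\bar K,K)$ has generators $o$ and $\kappa o$.
Their degrees add up to $2$, so its differential is zero.

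By exactness, a triangle with all three corners at $o$ has area zero
and is constant.
By Lemma \ref{lem:intersections}(5), we can choose linear symplectic
coordinates in which the three tangent planes are
$\ell\times\ell\subset\mathbb{C}^2$ for three lines
$\ell\subset\mathbb{C}$.
For one of the two cyclic orders of the lines, the constant triangle
in $\mathbb{C}$ is regular of index zero.
The same then holds in $\mathbb{C}^2$, so for that order the constant
triangle contributes $1$ to the product.

If the order were $(\widetilde S,\bar K,K)$, then $\iota_n$ would
factor through $\bar\iota_n$.
This is impossible, since $\bar\iota_n$ acts by zero on $w_-$ and
$\iota_n$ does not.
So the order is $(\bar K,\widetilde S,K)$, and the coefficient of $o$
in $\iota_n\circ\Phi(\xi)\pi_n$ is $1$.
\end{proof}

\section{Twisted complexes corresponding to tangle diagrams}
\label{sec:complexes}

\subsection{Vector spaces and linear maps}

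We recall the maps of \cite[Section 4.3]{B1}.
The space $\sfA=\langle e,x\rangle$ is the algebra $\F[x]/(x^2)$ with
unit $e$, and its comultiplication is
$\Delta(e)=e\otimes x+x\otimes e$, $\Delta(x)=x\otimes x$.
Define $\eta,\dot\eta:\F\to\sfA$ by $\eta(1)=e$ and $\dot\eta(1)=x$.
Let $\epsilon,\dot\epsilon:\sfA\to\F$ take the coefficients of $x$ and
$e$, respectively.
For a set of circles, let $\Sigma$ be the sum over those circles of
the map $x\mapsto e$, $e\mapsto0$.

Put $V(T)=\bigoplus_i\sfA^{\otimes k_i}$.
This space is graded by the winding number $n$, by the resolution
degree $r$, and by the number $j$ of labels $e$ minus the number of
labels $x$.
Orient the arc of each resolution inward.
We define five operators on $V(T)$ by summing the following maps over
the saddles of the cube.
\begin{itemize}
\item If two circles merge or one circle splits, then $d$ is the
multiplication or $\Delta$.
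\item If a circle splits from or merges with the arc, then $d$ is
$\dot\eta$ or $\dot\epsilon$.
When this happens on the right side of the arc, $\Ctilde$ is $\eta$ or
$\epsilon$.
On either side, $C=\Ctilde+d\Sigma$, where $\Sigma$ is taken over the
circles enclosed by the circle that splits or merges.
\item If the winding number increases by two, then $P$ is the
identity.
If it decreases by two, then $Q$ is the identity.
We call these \emph{winding saddles}.
\end{itemize}
All other components are zero.
The operators have the following degrees $(n,r,j)$:
\begin{align*}
  d&:(0,1,-1), & P&:(2,1,0), & Q&:(-2,1,0), & C,\Ctilde&:(0,1,1).
\end{align*}
Set $\Lambda_+=[Q,\Ctilde]$ and $\Lambda_-=[P,\Ctilde]$.

\begin{theorem}[Boozer {\cite[Theorem 1.1]{B2}}]
\label{thm:long}
The operator $d+\Lambda_\pm$ is a differential on $V(T)$, and its
cohomology is $\Khr(L_{T^\pm})$.
\end{theorem}

In \cite{B2} the arc is oriented outward, so our right side is called
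the left side there.
The first line of the next lemma is the algebraic content of
\cite[Theorem 4.2]{B1}.

\begin{lemma}
\label{lem:relations}
The operators on $V(T)$ satisfy
\begin{gather*}
  d^2=P^2=Q^2=[d,P]=[d,Q]=0,\qquad[d,C]=[P,Q],\\
  [d,\Lambda_\pm]=\Lambda_\pm^2=0.
\end{gather*}
\end{lemma}

\begin{proof}
The second line follows by separating $(d+\Lambda_\pm)^2=0$ according
to winding number.
We check the first line on each square of the cube.

Suppose that the square changes $n$ by $\pm4$.
Then both paths give the identity.
Suppose that it changes $n$ by $\pm2$.
Then each path contains one winding saddle, and the two remaining
saddles change the set of circles in the same way.
So the two paths again give the same map.

Suppose that the square preserves $n$ and contains a winding saddle.
Then one path consists of two winding saddles and contributes the
identity to $[P,Q]$.
The other path either does the same, or splits a circle from the arc
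and merges it back.
In the latter case the split and the merge occur on opposite sides,
because the composite cobordism is nonorientable.
Since $\dot\epsilon\dot\eta=0$ and
$\dot\epsilon\eta=\epsilon\dot\eta=1$, this path contributes zero to
$d^2$ and the identity to $[d,C]$.

Finally, suppose that the square has no winding saddle.
Consider the union of its initial resolution and the two surgery arcs.
An essential loop in this union would join the two sides of the arc
component, either by one surgery arc or by both surgery arcs and a
circle.
Either case produces a winding saddle, so there is no such loop.
We can therefore cut the annulus open to a disk that contains the
whole square, and $d$ is the usual reduced Khovanov differential
there.
Let $\Sigma_R$ be $\Sigma$ taken over the circles to the right of the
arc.
As in \cite[Section 7.6]{B1}, we have $C=[d,\Sigma_R]$.
Indeed, $\Sigma$ commutes with the multiplication and with $\Delta$,
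and the circles that change sides under a saddle are the enclosed
ones.
Hence $[d,C]=[d^2,\Sigma_R]=0$.
\end{proof}

A \emph{cube module} is a subquotient of some $V(T)$ by homogeneous
subspaces that are invariant under all five operators.
Lemma \ref{lem:relations} holds for every cube module.

\subsection{Construction of the twisted complex}

We treat the sign $+$.
For the sign $-$, use symmetry, exchange $P$ with $Q$ and $p$ with
$q$, and replace $\Lambda_+$ by $\Lambda_-$.

Put $\bS_k=\Phi\calO(k)$ and $\bS'_k=\Phi'\calO(-k)$.
Apply Lemma \ref{lem:strict} to cocycles representing
\begin{align*}
  \bS_{n-1}\oplus\bS'_{n+1}\xrightarrow{(\iota_n,\iota'_n)}L_n
  \xrightarrow{(\pi_n,\pi'_n)}\bS_{n+1}\oplus\bS'_{n-1},
\end{align*}
with $\sigma=\Phi(y^2)\oplus\Phi'(y^2)$.
We obtain modules $\bL_n\simeq L_n$ for which parts (2) and (3) of
Theorem \ref{thm:factor} hold at the cochain level.

Call a morphism $Y:\calO(k)\to\calO(l)$ of $\calP$ \emph{divisible} if
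its upper left entry lies in $y^2\F[y,z^{\pm1}]$.
In that case $Y/y^2$ is a morphism $\calO(k+1)\to\calO(l-1)$.
We define
\begin{align*}
  \Psi(Y)&=\iota_l\,\Phi(Y/y^2)\,\pi_k:\bL_k\to\bL_l, &
  s&=\iota'_{n-2}\pi'_n:\bL_n\to\bL_{n-2}.
\end{align*}
The map $\Psi$ is a cochain map and $s$ is closed.
Parts (2) and (3) of Theorem \ref{thm:factor} give
\begin{align}
  \label{eqn:psi}
  \Psi(Y')\Psi(Y)&=\Psi(Y'Y), & s\Psi(Y)&=\Psi(Y)s=0.
\end{align}

Define cocycles of degrees $0,1,1$ by
\begin{align*}
  p&=\Psi(y^2), & q&=\Psi(\theta/yz), & c&=\Psi(y\theta/z).
\end{align*}
Then $pq=qp=c$ and $c^2=cq=qc=0$.
The product $cp=pc=\Psi(y^3\theta/z)$ is exact, because $y^3\theta/z$
is the differential of the divisible morphism
$\operatorname{diag}(y^3/z,0)$.
So \eqref{eqn:relations} holds in cohomology.
The class of $c=\iota_n\Phi(\xi)\pi_n$ is nonzero by Theorem
\ref{thm:factor}(4), and hence so are the classes of $p$ and $q$.

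Let $U=\bigoplus_nU_n$ be a cube module, decomposed by winding number.
Define operators on $U$ with Laurent polynomial coefficients by
\begin{align*}
  D&=d+y^2P, & g&=1+\frac1{yz}Q+\frac yzC, & D'&=gDg^{-1}.
\end{align*}
The inverse of $g$ is a finite geometric series, since $Q$ and $C$
raise $r$.

\begin{lemma}
\label{lem:mc}
The matrix
\begin{align*}
  Y=\begin{pmatrix}D'+d&g+1\\0&D+d\end{pmatrix}
\end{align*}
is divisible and satisfies $[\theta,Y]+[d,Y]+Y^2=0$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:relations} gives $D^2=0$ and
\begin{align*}
  [g,D]=\frac yz\bigl([Q,P]+[C,d]\bigr)+\frac{y^3}z[C,P]
  =\frac{y^3}z[C,P].
\end{align*}
Therefore
\begin{align}
  \label{eqn:Dprime}
  D'+d=y^2P+\frac{y^3}z[C,P]\sum_{k\geq0}
  \Bigl(\frac1{yz}Q+\frac yzC\Bigr)^k.
\end{align}
Since $Q^2=0$, a nonzero word in $Q$ and $C$ contains at most one more
$Q$ than $C$.
So the exponent of $y$ in each term of the sum is at least $-1$, and
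$Y$ is divisible.
The stated equation says that
$\theta+d+Y=\left(\begin{smallmatrix}D'&g\\0&D\end{smallmatrix}\right)$
squares to zero.
This holds because $D^2=D'^2=0$ and $D'g=gD$.
\end{proof}

The component $U_k\to U_l$ of $Y$ has degree $l-k$ in $y$ and $z$, so
we can apply $\Psi$ to it.
We define
\begin{align}
  \label{eqn:delta}
  X(U)&=\bigoplus_n\bL_n\otimes U_n, &
  \delta_+^t&=1\otimes d+\Psi(Y)+t\,s\otimes\Lambda_+.
\end{align}

\begin{theorem}
The pair $(X(U),\delta_+^t)$ is a twisted complex.
For $U=V(T)$, its edge maps are given by \eqref{eqn:edges}.
For $t=0$, it is $\Z$-graded.
\end{theorem}

\begin{proof}
By \eqref{eqn:psi}, the differential $\delta=\delta_+^t$ satisfies
\begin{align*}
  \partial\delta+\delta^2=\Psi\bigl([\theta,Y]+[d,Y]+Y^2\bigr)
  +t\,s\otimes[d,\Lambda_+]+t^2s^2\otimes\Lambda_+^2.
\end{align*}
This is zero by Lemmas \ref{lem:relations} and \ref{lem:mc}.
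Every term of $\delta$ raises $r$.
By \eqref{eqn:Dprime}, the terms that raise $r$ by exactly one are
those of \eqref{eqn:edges}.

Let $m_+$ be the number of positive crossings of $T$, and grade $U$ by
\begin{align}
  \label{eqn:degree}
  \deg=\Bigl\lfloor\frac{r-j-m_+}2+\frac n4\Bigr\rfloor.
\end{align}
Then $d,P$ have degree $1$ and $Q,C$ have degree $0$.
Each term on the diagonal of $Y$ contains $P$ exactly once, and the
corner of $Y$ does not contain $P$.
So $\delta_+^0$ has total degree $1$.
\end{proof}

We take $U=V(T)$ and transfer the result to $\calL$ as in Section
\ref{ssec:ainfty}.
This defines the complexes $(X,\delta_\pm^t)$ of Theorem
\ref{thm:main}.
All auxiliary choices were made independently of $T$.

\subsection{Example twisted complex}

The two-crossing diagram of \cite[Section 4.6]{B1} has cube of
resolutions
\begin{align*}
  L_2\longrightarrow L_0\oplus L_0\longrightarrow L_0\otimes\sfA.
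\end{align*}
Here $P=0$, so $\delta_+^0$ in \eqref{eqn:delta} has only edge maps.
The first two are $q$, and the last two are $1\otimes\dot\eta$ and
$1\otimes\dot\eta+c\otimes\eta$.
The differential $\delta_+^1$ has the additional diagonal term
$s\otimes\eta$.

\section{Invariance under Reidemeister moves}
\label{sec:invariance}

Formula \eqref{eqn:delta} is a fixed expression in the five operators.
So a map of cube modules that commutes with these operators induces a
closed morphism of twisted complexes.
Call a cube module \emph{acyclic} if its cohomology with respect to
$d$ is zero.

\begin{lemma}
\label{lem:acyclic}
Let $U'\subset U$ be cube modules.
If $U'$ is acyclic, then $X(U)\simeq X(U/U')$.
If $U/U'$ is acyclic, then $X(U')\simeq X(U)$.
\end{lemma}

\begin{proof}
A homogeneous splitting of $U$ gives an exact triangle
$X(U')\to X(U)\to X(U/U')$.
It thus suffices to show that $X(U)$ is contractible when $U$ is
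acyclic.
The operator $d$ preserves $r+j$, and the other four operators raise
it.
So $X(U)$ has a finite filtration whose associated graded object is
$\bigoplus_n\bL_n\otimes(U_n,d)$, which is contractible.
\end{proof}

We now adapt Bar-Natan's cancellation argument \cite{BarNatan}, using
only subspaces that are invariant under all five operators.
Suppose that a resolution contains a circle $Z$ that bounds an empty
disk.
A superscript $e$ will denote the subspace on which $Z$ is labeled
$e$.
This subspace and the quotient by it are both identified with the
space of the resolution in which $Z$ is erased.
The definitions give three rules.
\begin{itemize}
\item[(a)] For a saddle that does not involve $Z$, each operator
preserves the subspace.
On the subspace and on the quotient, it induces the operator of the
saddle with $Z$ erased.
This holds because $\Sigma$ on $Z$ kills $e$ and has image spanned by
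$e$.
\item[(b)] For a saddle that merges $Z$ with another component, the
restriction of $d$ to the subspace is the identity.
The restrictions of the other four operators are zero.
\item[(c)] For a saddle that splits off $Z$, the composite of $d$ with
the quotient map is the identity.
The composites of the other four operators are zero.
\end{itemize}
Below, subscripts specify the resolutions of the crossings involved in
the move, and we sum over the resolutions of all other crossings.

\subsection{Reidemeister move R1}

Let $T'$ be obtained from $T$ by removing a kink, so
$V(T)=V_0\oplus V_1$.
For a positive kink, $Z$ appears in $V_0$.
Then $V_0^e\oplus V_1$ is an acyclic submodule with quotient $V(T')$.
For a negative kink, $Z$ appears in $V_1$.
Then $V_1^e\cong V(T')$ is a submodule with acyclic quotient.

\subsection{Reidemeister move R2}

Let $T'$ be obtained by removing the two crossings.
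Order them so that $Z$ appears in $V_{01}$.
Then $U'=V_{01}^e\oplus V_{11}$ and $U=U'\oplus V_{10}$ are
submodules.
By (b) and (c), both $U'$ and $V(T)/U$ are acyclic, and
$U/U'\cong V(T')$.

\subsection{Reidemeister move R3}

Given R2, it suffices to compare the braids $\sigma_1\sigma_2\sigma_1$
and $\sigma_2\sigma_1\sigma_2$, where the $0$-resolution of $\sigma_i$
is the Temperley--Lieb diagram $e_i$.
For the first braid, $Z$ appears in $V_{010}$.
Let $U$ be the sum of $V_{010}^e$ and of all the summands other than
$V_{000}$ and $V_{010}$.
This is a submodule, and $V(T)/U$ is acyclic by (c).

The resolutions $110$ and $011$ are both isotopic to $e_1$.
Let $U'$ be the sum of $V_{010}^e$ and the diagonal of
$V_{110}\oplus V_{011}$.
The two saddles from these resolutions to $111$ are isotopic, so their
maps cancel on the diagonal.
By (a) and (b), it follows that $U'$ is an acyclic submodule.
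The quotient $U/U'$ has the form
\begin{align*}
  V(e_1e_2)\oplus V(e_2e_1)\longrightarrow
  V(e_1)\oplus V(e_2)\longrightarrow V(1),
\end{align*}
where the maps belong to the six saddles that delete one letter $e_i$.
This description is symmetric in $e_1$ and $e_2$, so the second braid
gives the same cube module.

In each of the three moves, the identifications preserve $n$ and
$r-j-m_+$, so they preserve the grading \eqref{eqn:degree}.
Lemma \ref{lem:acyclic} now completes the proof of Theorem
\ref{thm:main}.

\section{Links in $S^3$}
\label{sec:s3}

\subsection{The conjectured $A_\infty$ operations}

\begin{lemma}
\label{lem:inconsistent}
Conjectures 4.1 and 6.1 of \cite{B1} cannot both hold.
\end{lemma}

\begin{proof}
Conjecture 6.1 asserts that the generators $w_{n,+}$ of
$\hom(W_+,L_n)$ satisfy $\mu^3(c,q,w_{n,+})=w_{n-2,+}$ for all $n$.
Consider the $A_\infty$ relation with inputs $(c,q,c,q,w_{n,+})$.
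One of its terms is
\begin{align*}
  \mu^3(c,q,\mu^3(c,q,w_{n,+}))=w_{n-4,+}\neq0.
\end{align*}
The terms whose inner operation involves only $c$ and $q$ vanish by
Conjecture 4.1.
In each remaining term, the inner operation involves $w_{n,+}$ and has
$1$, $2$, $4$, or $5$ inputs.
These vanish by Conjecture 6.1, so the relation fails.
\end{proof}

\subsection{Cochain complex}

\begin{proof}[Proof of Theorem \ref{thm:khr}]
By symmetry, we may take the sign $+$.
Write $V=V(T)=\bigoplus_nV_n$.
The complex $\hom(W_+,(X,\delta_+^1))$ is quasi-isomorphic to the
value of the module \eqref{eqn:delta} at $W_+$.
At the cochain level we have $\pi'\Psi(Y)=0$ and
$\pi's=\Phi'(y^2)\pi'$.
So $\pi'$ defines a cochain map
\begin{align*}
  \Bigl(\bigoplus_n\bL_n(W_+)\otimes V_n,\ \partial+\delta_+^1\Bigr)
  \to
  \Bigl(\bigoplus_n\bS'_{n-1}(W_+)\otimes V_n,\
  \partial+1\otimes d+\Phi'(y^2)\otimes\Lambda_+\Bigr).
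\end{align*}
It is a quasi-isomorphism, by the filtration by $r$ and Theorem
\ref{thm:factor}(1).

Each complex $\bS'_{n-1}(W_+)$ has one-dimensional cohomology, and the
maps $\Phi'(y^2)$ between these complexes are quasi-isomorphisms.
The winding numbers that occur in $V$ are congruent modulo $2$.
For the largest of them, choose a cocycle $f_n\in\bS'_{n-1}(W_+)$ that
generates the cohomology, and define $f_{n-2}=\Phi'(y^2)f_n$
recursively.
Then $\bigoplus_nf_n\otimes V_n$ is a subcomplex of the target, and
the filtration by $r$ shows that its inclusion is a quasi-isomorphism.
This subcomplex is isomorphic to $(V,d+\Lambda_+)$, whose cohomology
is $\Khr(L_{T^+})$ by Theorem \ref{thm:long}.
\end{proof}

\section{Links in $S^2\times S^1$}
\label{sec:s2s1}

\subsection{Cochain complex}

For a diagram $T$ of loop number $2$, the complex of
\cite[Section 7.2]{B1} is
\begin{align*}
  C_0=\bigoplus_{n\in\{-2,0,2\}}(W_0,L_n)\otimes V_n.
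\end{align*}
Its differential is given by \eqref{eqn:edges}, where $p,q,c$ act on
the two-dimensional spaces $(W_0,L_n)$ according to the table in
\cite[Section 7.1]{B1}.
We need only the entries that involve
$(W_0,L_2)=\langle\sigma_{2,0},\tau_{2,0}\rangle$.
For the choice of $p$ and $q$ that defines $\partial_0$, the element
$c$ acts on this space by zero, $q$ kills $\tau_{2,0}$, and the image
of $p$ is spanned by $\sigma_{2,0}$.
Hence $\tau_{2,0}\otimes(V_2,d)$ is a direct summand of
$(C_0,\partial_0)$, and
\begin{align}
  \label{eqn:summand}
  \dim H^*(C_0,\partial_0)\geq\dim H^*(V_2,d).
\end{align}

\subsection{Example: knotted diagrams of the double cycle}

In the following examples, $(V_2,d)$ is the reduced colored Khovanov
complex studied by Grigsby and Wehrli \cite{GW}.
We use only its Euler characteristic.

\begin{proof}[Proof of Theorem \ref{thm:s2s1}]
Let $T(0)$ be the crossingless arc of winding number $2$.
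Its complex is $(W_0,L_2)$ with zero differential, so its cohomology
has dimension $2$.
Let $K$ be the connected sum of $k$ copies of a trefoil.
Define $T(k)$ by replacing the two parallel strands of $T(0)$ that
loop around the annulus with the 2-cable of a long knot diagram of
$K$.
This diagram again has loop number $2$.

In $S^2\times S^1$, the cable lies in a knotted tube that joins the
two boundary spheres of a region $S^2\times[0,1]$.
This region contains no other part of the link.
By the light bulb trick, an isotopy of the region rel boundary
straightens the tube, possibly adding full twists to the two strands.
These twists can be undone, since the spherical braid group on two
strands has order two.
So all the diagrams $T(k)$ describe the same knot.

A resolution of $T(k)$ has winding number $2$ exactly when the cable
resolves to the identity 2-tangle together with some circles.
The graded Euler characteristic $\sum(-1)^r\mathsf q^{\,r+j}$ of
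$(V_2,d)$ is therefore, up to a signed monomial, the coefficient of
the identity in the Kauffman bracket of the cable.
Multiplication by the Jones--Wenzl idempotent kills the other
Temperley--Lieb diagram.
So this coefficient is the Jones polynomial of $K$ colored by the
three-dimensional representation, normalized to be $1$ on the unknot.
It is multiplicative under connected sum.
For the trefoil it equals \cite{Masbaum}
\begin{align*}
  J&=\mathsf t^2+\mathsf t^5-\mathsf t^7+\mathsf t^8-\mathsf t^9
  -\mathsf t^{10}+\mathsf t^{11}, & \mathsf t&=\mathsf q^{\pm2}.
\end{align*}
The mean value of $|J|^2$ on the unit circle is $7$, so
\begin{align*}
  \dim H^*(V_2,d)\geq\max_{|\mathsf t|=1}|J|^k\geq7^{k/2}.
\end{align*}
The theorem now follows from \eqref{eqn:summand}.
\end{proof}

\end{document}
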